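\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{fullpage,amssymb,mathtools,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bGm}{\mathbb{G}_m}
\newcommand{\X}{{\mathbb{P}^1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}[2]{\mathcal{M}_{\mathrm{#1},#2}}
\newcommand{\Mh}[2]{\widehat{\mathcal{M}}_{\mathrm{#1},#2}}
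\newcommand{\Bim}{\mathrm{Bim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\rank}{rank}

\title{Moduli of noncommutative Hirzebruch surfaces
via presentations of sheaf bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori, Okawa, and Ueda showed that three moduli stacks
of noncommutative Hirzebruch surfaces are birational:
those of sheaf bimodules, of relations of a quiver,
and of genus one curves with three line bundles.
We give a short proof of their theorem,
including the derived equivalences,
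by observing that the relations of the quiver are the columns
of a presentation matrix of the sheaf bimodule.
The proof treats both parities at once,
uses no moduli space of quiver representations,
and specifies the open substacks on which the theorem holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{noncommutative Hirzebruch surface} is the abelian category
$\qgr \bS(\cE)$ which Van den Bergh \cite{VdB12} attaches
to a locally free sheaf bimodule $\cE$ of rank 2 on $\X$.
These surfaces account for all noncommutative deformations
of ordinary Hirzebruch surfaces over complete Noetherian local rings
\cite[Theorem 1.3]{VdB12}.

Mori, Okawa, and Ueda \cite{MOU} parametrize them in three ways,
which we recall in Section \ref{sc:recap}.
For $i \in \{0,1\}$,
the stack $\M{sh}{i}$ classifies sheaf bimodules of degree $2-i$.
The stack $\M{rel}{i}$ classifies ideals $I$ spanned by $2+i$ relations
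among the paths from $1$ to $4$
in the quiver $Q^i$ of Figure \ref{fg:quivers}.
The stack $\M{ell}{i}$ classifies quadruples $(E,L_0,L_1,L_2)$,
where $E$ is a smooth curve of genus one
and the $L_j$ are pairwise non-isomorphic line bundles
of degrees $2$, $2-i$, $2$.

\begin{figure}[ht]
\[
\begin{tikzcd}
 1 \arrow[r,shift left] \arrow[r,shift right] &
 2 \arrow[r,shift left] \arrow[r,shift right] &
 3 \arrow[r,shift left] \arrow[r,shift right] & 4
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
 1 \arrow[r,shift left] \arrow[r,shift right] \arrow[rr,bend left=40] &
 2 \arrow[r] \arrow[rr,bend right=40] &
 3 \arrow[r,shift left] \arrow[r,shift right] & 4
\end{tikzcd}
\]
\caption{The quivers $Q^0$ (left) and $Q^1$ (right)}
\label{fg:quivers}
\end{figure}

\begin{theorem}[{\cite[Theorem 1.1]{MOU}}] \label{th:main}
For $i=0$ and for $i=1$, there are natural birational maps
between $\M{sh}{i}$, $\M{rel}{i}$, and $\M{ell}{i}$.
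If $i=0$, and $\cE$, $I$, $(E,L_0,L_1,L_2)$ are general points
matched by these maps, then
\begin{align} \label{eq:main}
 D^b \qgr \bS(\cE)
 \simeq D^b \module \bfk Q^0/I
 \simeq D^b \qgr A(E,L_0,L_1,L_2).
\end{align}
Here $A(E,L_0,L_1,L_2)$ is the cubic AS-regular $\bZ$-algebra
of dimension $3$ constructed from the quadruple in \cite{VdB11}.
\end{theorem}

The hard direction is to recover the geometry from the relations.
In \cite[Section 6.3]{MOU}, the curve $E$ is obtained
as a moduli space of stable representations of $(Q^i,I)$
in the sense of King \cite{King}.
It lies in $(\X)^3$ for $i=0$.
For $i=1$ it lies in a toric fourfold,
whose fan and anticanonical map must be examined
before Bertini's theorem applies.

We recover the sheaf bimodule instead, by taking a cokernel.
On $\X \times \X$, set
\begin{align} \label{eq:N}
 \cN_0 \coloneqq \cO \oplus \cO, \qquad
 \cN_1 \coloneqq \cO \oplus \cO(-1,0) \oplus \cO(0,-1).
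\end{align}
There is one summand for each arrow of $Q^i$ from $\{1,2\}$ to $\{3,4\}$,
and the paths from $1$ to $4$ form a basis of $H^0(\cN_i(1,1))$.
A space $I$ of relations is thus a square matrix $\varphi_I$,
and we define $\cF$ and $\cE$ by
\begin{align} \label{eq:key}
 0 \to I \otimes \cO(-1,-1) \xrightarrow{\ \varphi_I\ } \cN_i
 \to \cF \to 0,
 \qquad \cE \coloneqq \cF(1,-1).
\end{align}
The curve $E$ is then $\{\det \varphi_I = 0\}$,
and $L_0$, $L_1$, $L_2$ are the restrictions
of $\cO(0,1)$, $\cF$, $\cO(1,0)$ to it.
This leads to the following more precise form of Theorem \ref{th:main}.

\begin{theorem} \label{th:precise}
Let $\M{rel}{i}^\circ \subset \M{rel}{i}$ be the open substack where
$\det \varphi_I$ does not vanish identically
on any ruling of $\X \times \X$.
Let $\M{sh}{i}^\circ \subset \M{sh}{i}$ be the open substack where
$\cF = \cE(-1,1)$ satisfies $H^0(\cF(-1,0)) = H^0(\cF(0,-1)) = 0$.
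\begin{enumerate}
\item \label{it:stacks}
The sequence \eqref{eq:key} defines an isomorphism
$\M{rel}{i}^\circ \simeq \M{sh}{i}^\circ$,
and $\M{ell}{i}$ is isomorphic to the open substack
where $\{\det \varphi_I = 0\}$ is smooth.
All these stacks, as well as $\M{sh}{i}$ and $\M{rel}{i}$,
are non-empty and irreducible.
\item \label{it:bundle}
At every point of $\M{rel}{i}^\circ$, one has
$D^b \qgr \bS(\cE) \simeq D^b \module \bfk Q^i/I$.
\item \label{it:quadric}
At every point of $\M{ell}{0}$, both equivalences in \eqref{eq:main} hold.
\end{enumerate}
\end{theorem}

The first step of the proof, in Section \ref{sc:resolution},
is a two-term resolution of an arbitrary sheaf bimodule.
It also yields the irreducibility of $\M{sh}{i}$,
which birationality requires and which is left implicit in \cite{MOU}.
The second step, in Section \ref{sc:comparison}, compares the stacks.
Its core is Proposition \ref{pr:rel},
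which comes down to the vanishing of the cohomology
of $\cO(-1,b)$ and $\cO(a,-1)$.
The third step, in Section \ref{sc:derived},
reads off the derived equivalences from \eqref{eq:key}.
Only this step uses noncommutative geometry,
through foundational results which are stated there.
No statement proved in \cite{MOU} is used.

Several ingredients have earlier sources.
Describing a line bundle on a curve as the cokernel of a square matrix
is classical; see Beauville \cite{Bea}.
Ballico and Huh \cite{BaHu} and Maican \cite{Mai} use such resolutions
to study semistable sheaves on curves of bidegree $(2,2)$.
Lemma \ref{lm:resolution} is a case of the relative Beilinson resolution
\cite{Bei,Orl}, which Rains \cite{Rai} also applies
to one-dimensional sheaves on ruled surfaces.
The passage between quadruples and sheaf bimodules
in Section \ref{sc:ell} is that of \cite[Section 6.2]{MOU},
carried out in families.
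The exceptional collection in Section \ref{sc:bundle}
and the argument for its fullness follow \cite[Section 5]{MOU}.
What we add is the identification of the path algebra,
its automorphisms, and its relations
with the sections, the automorphisms, and the subsheaves
$I \otimes \cO(-1,-1)$ of the single bundle $\cN_i$.

For $i=0$, the correspondence between relations and quadruples
is part of the classification of noncommutative quadrics
\cite{VdB11} (see also \cite{OU14}).
It also appears, with a determinantal construction of the curve,
in the work of Bhargava and Ho on $2 \times 2 \times 2 \times 2$ tensors
\cite[Section 6]{BhHo}.
Okawa and Ueda \cite{OU25} prove a birationality theorem
for quivers with potentials of del Pezzo type,
which includes a variant of the case $i=1$.
Their proof goes through mutations, spherical helices,
and blow-ups of noncommutative planes.

\section*{Notation and conventions}

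The ground field $\bfk$ is algebraically closed and has characteristic zero.
Our stacks are locally of finite type,
so we only consider families over schemes $S$ of finite type over $\bfk$.
Two stacks are \emph{birational} if they have isomorphic dense open substacks.
Modules are right modules.

We write $Y \coloneqq \X \times \X$, with projections $p_1$ and $p_2$.
A \emph{ruling} of $Y \times S$ is a closed fiber
of either projection to $\X \times S$.
Pull-backs from $Y$ to $Y \times S$ are often omitted from the notation.
We set
\begin{align*}
 V_0 \coloneqq H^0(\cO(0,1)), \qquad
 V_2 \coloneqq H^0(\cO(1,0)), \qquad
 \Gamma \coloneqq \GL(V_0) \times \GL(V_2),
\end{align*}
so that $\Gamma$ acts on $Y$ and on each $\cO(a,b)$.
A sheaf is \emph{acyclic} if all its cohomology groups,
including $H^0$, vanish.
The sheaf $\cO(a,b)$ is acyclic if $a=-1$ or $b=-1$.

\section{Recapitulation on the three moduli stacks} \label{sc:recap}

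Each of the three stacks is the rigidification
of a stack $\widehat{\mathcal{M}}$
along a torus $T \simeq \bGm^3$
which is central in the automorphism group of every object.
Rigidification commutes with restriction to open substacks.
Hence an open immersion between the stacks $\widehat{\mathcal{M}}$
which matches the tori
induces an open immersion between their rigidifications.

\subsection{Sheaf bimodules}

In this paper, a \emph{sheaf bimodule} always means
a locally free one of rank 2 on $\X$.
A family of them over $S$ is a coherent sheaf $\cE$ on $Y \times S$
such that, for each of the two projections to $\X \times S$,
the support of $\cE$ is finite over $\X \times S$
and the direct image of $\cE$ is locally free of rank 2.
The \emph{degree} of a sheaf bimodule is $\chi(\cE)$.
By the projection formula, $\chi(\cE(a,b)) = \chi(\cE)+2a+2b$.

Let $\Bim_i$ be the stack of sheaf bimodules of degree $2-i$.
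Then $\M{sh}{i} \coloneqq [(\Bim_i/\mathrm{B}\bGm)/(\PGL_2)^2]$.
Equivalently, it is the rigidification of
$\Mh{sh}{i} \coloneqq [\Bim_i/\Gamma]$
along the torus $T$ of scalar automorphisms of $V_0$, $\cE$, and $V_2$.
The twist $\cE \mapsto \cF \coloneqq \cE(-1,1)$
is an automorphism of $\Mh{sh}{i}$ preserving $T$.
We work with $\cF$ until Section \ref{sc:derived}.

\subsection{Relations}

Let $e_1,\dots,e_4 \in \bfk Q^i$ be the idempotents at the vertices,
and $G_i$ be the group of algebra automorphisms fixing each of them.
Every subspace of the 8-dimensional space
$R_i \coloneqq e_4 \bfk Q^i e_1$ is a two-sided ideal. Set
\begin{align}
 \Mh{rel}{i} \coloneqq
 [\Hom(\bfk^{2+i},R_i)/(\GL_{2+i} \times G_i)].
\end{align}
The torus $T$ consists of the conjugations by the units $\sum t_j e_j$,
each paired with the scalar matrix which cancels its action,
and $\M{rel}{i}$ is the rigidification along $T$.\footnote{For $i=0$,
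$T$ is the group $K_0$ of \cite[Section 5.3]{MOU}.
The group $K_1$ is introduced there as the generic stabilizer,
which is $T$ by Remark \ref{rm:stabilizer}.
We follow this description rather than the equations displayed for $K_1$,
which leave out the scalars acting on $\bfk^3$.}
These stacks are irreducible.
The injective maps form the open substack $[\Grass(2+i,R_i)/G_i]$
of $\Mh{rel}{i}$, whose points are subspaces $I \subset R_i$.

\subsection{Quadruples}

An object of $\Mh{ell}{i}$ over $S$ is a smooth proper family $E \to S$
of connected curves of genus one,
together with line bundles $L_0$, $L_1$, $L_2$
which on every fiber have degrees $2$, $2-i$, $2$
and are pairwise non-isomorphic.
Isomorphisms consist of an isomorphism of curves
and isomorphisms of the three line bundles over it.
The torus $T$ rescales the $L_j$,
and $\M{ell}{i}$ is the rigidification along $T$.
The introduction of \cite{MOU} only requires $L_0 \not\simeq L_2$.
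Proposition \ref{pr:ell} covers this variant too.

\section{Resolutions of sheaf bimodules} \label{sc:resolution}

\subsection{The two-term resolution}

Call a morphism $\varphi$ between vector bundles of equal rank
on $Y \times S$ \emph{nondegenerate} if $\det \varphi$ has exactly two zeros,
counted with multiplicity, on every ruling.
In other words, $\det \varphi$ defines on each $Y \times \{s\}$
a divisor of bidegree $(2,2)$ containing no ruling.
This is an open condition on $S$.

\begin{lemma} \label{lm:cokernel}
A morphism $\varphi$ is nondegenerate if and only if it is injective
and its cokernel $\cF$ is a family of sheaf bimodules.
\end{lemma}

\begin{proof}
Nondegeneracy means that $\varphi|_\ell$ is injective
with cokernel of length 2 for every ruling $\ell$.
By the local criterion of flatness, this holds if and only if
$\varphi$ is injective and, for both projections,
$\cF$ is flat over $\X \times S$ with fibers of length 2.
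Since the projections are proper,
the last condition says that $\cF$ is a family of sheaf bimodules.
\end{proof}

\begin{lemma} \label{lm:resolution}
Every $\cF \in \Bim_i(S)$ has a functorial resolution
\begin{align} \label{eq:resolution}
 0 \to (p_1^*\cA)(0,-1) \xrightarrow{\ \varphi\ } p_1^*\cB \to \cF \to 0,
\end{align}
where $\cA$ and $\cB$ are vector bundles of rank $2$ on $\X \times S$,
of degrees $-2-i$ and $-i$ on the fibers over $S$.
This identifies $\Bim_i$ with the stack of such triples
$(\cA,\cB,\varphi)$ with $\varphi$ nondegenerate.
\end{lemma}

\begin{proof}
Set $\cB \coloneqq p_{1*}\cF$.
The evaluation map $p_1^*\cB \to \cF$ is surjective
since the support of $\cF$ is finite over $\X \times S$.
Its kernel $\cK$ is flat over $\X \times S$,
and restricts on a fiber $\ell$ of $p_1$ to the kernel of
$H^0(\cF|_\ell) \otimes \cO_\ell \to \cF|_\ell$.
This is an acyclic bundle of rank 2, hence $\cO_\ell(-1)^{\oplus 2}$.
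By cohomology and base change, $\cK(0,1)$ is the pull-back
of the vector bundle $\cA \coloneqq p_{1*}(\cK(0,1))$.
We have $\deg \cB = \chi(\cF)-2 = -i$,
and restriction to a fiber of $p_2$ gives $\deg \cA = \deg \cB - 2$.

Conversely, a nondegenerate triple defines an object $\cF$ of $\Bim_i$
by Lemma \ref{lm:cokernel}.
Applying $p_{1*}$ to \eqref{eq:resolution} gives $\cB \simeq p_{1*}\cF$,
so the triple is the one attached to $\cF$.
\end{proof}

\begin{definition}
A sheaf bimodule $\cF$ of degree $2-i$ is \emph{balanced}
if $H^0(\cF(-1,0)) = H^0(\cF(0,-1)) = 0$.
The balanced ones form an open substack $\Bim_i^\circ \subset \Bim_i$.
\end{definition}

By \eqref{eq:resolution}, these two groups are isomorphic to
$H^0(\cB(-1))$ and $H^0(\cA)$.
Both $\cB(-1)$ and $\cA$ have degree $-2-i$,
so $\cF$ is balanced if and only if
\begin{align} \label{eq:balanced}
 \cA \simeq \cO(-1) \oplus \cO(-1-i), \qquad
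 \cB \simeq \cO \oplus \cO(-i).
\end{align}
Equivalently, $\Ext^1(\cA,\cA) = \Ext^1(\cB,\cB) = 0$.

\subsection{Irreducibility}

\begin{proposition} \label{pr:irreducible}
The stack $\Bim_i$ is irreducible.
\end{proposition}

\begin{proof}
It is non-empty, since it contains the sheaf
$\cO_\Delta \oplus \cO_\Delta(-i)$ on the diagonal $\Delta \simeq \X$.
We use Lemma \ref{lm:resolution},
regarding $\varphi$ as an element of $\Hom(\cA,\cB) \otimes V_0$.
By Riemann--Roch,
$\chi(\cA,\cA) = \chi(\cB,\cB) = 4$ and $\chi(\cA,\cB) = 8$.

The stack of pairs $(\cA,\cB)$ is smooth of dimension $-8$.
Locally on it, $\RHom(\cA,\cB) \otimes V_0$ is computed,
compatibly with base change,
by a complex $C^0 \to C^1$ of vector bundles
with $\rank C^0 - \rank C^1 = 16$.
The maps $\varphi$ are cut out in the total space of $C^0$
by $\rank C^1$ equations.
Hence every irreducible component of $\Bim_i$ has dimension at least $8$.

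Now stratify $\Bim_i$ by the splitting types of $\cA$ and $\cB$.
The stratification is locally finite.
A non-empty stratum is open in
$[(\Hom(\cA,\cB) \otimes V_0)/(\Aut \cA \times \Aut \cB)]$,
so it is irreducible of dimension
\begin{align} \label{eq:dimension}
 8 + 2\ext(\cA,\cB) - \ext(\cA,\cA) - \ext(\cB,\cB),
 \qquad \ext \coloneqq \dim \Ext^1.
\end{align}
It suffices to show that this is less than $8$
except for the stratum \eqref{eq:balanced}.
That is clear if $\ext(\cA,\cB) = 0$.
Otherwise we can write $\cA = \cO(a_1) \oplus \cO(a_2)$ and
$\cB = \cO(b_1) \oplus \cO(b_2)$ with $a_2 \ge b_1+2$.
Then $\varphi$ is triangular,
and $\det \varphi$ is a product of two forms of bidegrees $(b_j-a_j,1)$.
A form of bidegree $(0,1)$ vanishes on a ruling,
so $b_j - a_j = 1$ for both $j$.
With $n \coloneqq a_2-a_1 \ge 3$,
the number \eqref{eq:dimension} is $8+2(n-2)-2(n-1) = 6$.
\end{proof}

\section{Comparison of the moduli stacks} \label{sc:comparison}

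\subsection{Relations as presentations of sheaf bimodules}

For a coherent sheaf $\cF$ on $Y$, multiplication of sections makes
\begin{align} \label{eq:Lambda}
 \Lambda(\cF) \coloneqq
 \begin{pmatrix}
  \bfk & 0 & 0 & 0 \\
  V_0 & \bfk & 0 & 0 \\
  H^0(\cF(0,1)) & H^0(\cF) & \bfk & 0 \\
  H^0(\cF(1,1)) & H^0(\cF(1,0)) & V_2 & \bfk
 \end{pmatrix}
\end{align}
into an algebra, functorially in $\cF$.
Let $\cN_i$ be the $\Gamma$-equivariant bundle \eqref{eq:N}.

\begin{lemma} \label{lm:path}
One has $\Lambda(\cN_i) \simeq \bfk Q^i$,
and in particular $H^0(\cN_i(1,1)) \simeq R_i$.
The induced homomorphism $\Aut(\cN_i) \rtimes \Gamma \to G_i$
is an isomorphism,
which takes the scalars of $V_0$, $\cN_i$, $V_2$
onto the conjugations by $\sum t_j e_j$.
\end{lemma}

\begin{proof}
Take bases of $V_0$ and $V_2$ as the arrows $1 \to 2$ and $3 \to 4$.
The lower left $2 \times 2$ blocks of \eqref{eq:Lambda}
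for $\cO$, $\cO(-1,0)$, and $\cO(0,-1)$ are
\begin{align*}
 \begin{pmatrix} V_0 & \bfk \\ V_2 \otimes V_0 & V_2 \end{pmatrix}, \qquad
 \begin{pmatrix} 0 & 0 \\ V_0 & \bfk \end{pmatrix}, \qquad
 \begin{pmatrix} \bfk & 0 \\ V_2 & 0 \end{pmatrix}.
\end{align*}
They have as bases the paths through a single arrow
$\alpha \colon 2 \to 3$, $\beta \colon 2 \to 4$,
and $\gamma \colon 1 \to 3$ respectively.
This proves the first claim.

An element of $G_i$ is specified by the images of the arrows.
For $i=0$, both groups are therefore $\GL_2 \times \Gamma$.
For $i=1$, an element of $G_1$ consists of an element of $\Gamma$
and a substitution
\begin{align*}
 \alpha \mapsto \lambda \alpha, \qquad
 \beta \mapsto \mu \beta + x \alpha, \qquad
 \gamma \mapsto \nu \gamma + \alpha y,
\end{align*}
where $\lambda,\mu,\nu \in \bGm$,
$x \in V_2 = \Hom(\cO(-1,0),\cO)$, and $y \in V_0 = \Hom(\cO(0,-1),\cO)$.
These are exactly the matrix entries of an automorphism of $\cN_1$.
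Finally, conjugation by $\sum t_j e_j$ is given by the scalars
$t_2/t_1$, $t_3/t_2$, $t_4/t_3$ on $V_0$, $\cN_i$, $V_2$.
\end{proof}

A point $I \in \Grass(2+i,R_i)$ now gives a morphism
$\varphi_I \colon I \otimes \cO(-1,-1) \to \cN_i$
between bundles of rank $2+i$, whose determinant has bidegree $(2,2)$.
Let $U_i$ be the open subset where $\varphi_I$ is nondegenerate,
and let $\cF_I$ be the cokernel of $\varphi_I$.

Suppose that $I \in U_i$, and twist \eqref{eq:key} by $\cO(a,b)$.
The first term becomes acyclic if $ab=0$,
and becomes $I \otimes \cO$ if $a=b=1$.
It follows that $\cF_I$ has degree $\chi(\cN_i) = 2-i$,
that it is balanced, and that
\begin{align} \label{eq:quotient}
 \Lambda(\cF_I) \simeq \bfk Q^i/I, \qquad
 H^q(\cF_I(a,b)) = 0 \quad (q>0,\ a,b \in \{0,1\}).
\end{align}

\begin{proposition} \label{pr:rel}
The assignment $I \mapsto \cF_I$ defines an isomorphism
$[U_i/G_i] \simeq [\Bim_i^\circ/\Gamma]$ matching the tori $T$.
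\end{proposition}

\begin{proof}
By Lemma \ref{lm:cokernel}, it defines a $\Gamma$-equivariant morphism
$[U_i/\Aut \cN_i] \to \Bim_i^\circ$.
By Lemma \ref{lm:path}, it suffices to show that this morphism
is fully faithful and locally essentially surjective.
We may work over an affine scheme $S$.

Let $I, I' \in U_i(S)$.
The bundle $\cN_i^\vee(-1,-1)$ is acyclic,
so the map $\End(\cN_i) \to \Hom(\cN_i,\cF_{I'})$
on $Y \times S$ is bijective.
Hence an isomorphism $\cF_I \to \cF_{I'}$ lifts uniquely
to an endomorphism of $\cN_i$.
The lift is invertible, as one sees by lifting the inverse,
and it carries $I$ to $I'$.
This proves full faithfulness.

Let $\cF \in \Bim_i^\circ(S)$.
Since the bundles in \eqref{eq:balanced} have no self-extensions,
the isomorphisms \eqref{eq:balanced} over a closed point of $S$
extend to an affine neighborhood, by which we replace $S$.
We claim that there is an exact sequence
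\begin{align} \label{eq:claim}
 0 \to \cO(-1,-1)^{\oplus (2+i)} \to \cN_i \to \cF \to 0.
\end{align}
For $i=0$, this is \eqref{eq:resolution}.
For $i=1$, \eqref{eq:resolution} reads
\begin{align*}
 0 \to \cO(-1,-1) \oplus \cO(-2,-1) \to \cO \oplus \cO(-1,0) \to \cF \to 0.
\end{align*}
The Euler sequence
$0 \to \cO(-2,-1) \to \cO(-1,-1)^{\oplus 2} \to \cO(0,-1) \to 0$
embeds the first term in $\cO(-1,-1)^{\oplus 3}$.
Push out along this embedding.
The new middle term is an extension
of $\cO(0,-1)$ by $\cO \oplus \cO(-1,0)$,
which splits because $H^1(\cO(0,1)) = H^1(\cO(-1,1)) = 0$.
So it is $\cN_1$, and the claim follows.

The first map of \eqref{eq:claim} is nondegenerate
by Lemma \ref{lm:cokernel}.
In particular it is injective over every point of $S$,
so it defines a subbundle $I \subset R_i \otimes \cO_S$.
Then $I \in U_i(S)$ and $\cF \simeq \cF_I$.
\end{proof}

\subsection{Quadruples as sheaf bimodules with smooth support}
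\label{sc:ell}

For $\cF \in \Bim_i(S)$, let $W \subset Y \times S$ be the zero scheme
of the determinant of $\varphi$ in \eqref{eq:resolution}.
It is a flat family of divisors of bidegree $(2,2)$,
so its smoothness is an open condition on $S$.
Its ideal is the zeroth Fitting ideal of $\cF$,
so any other presentation of $\cF$, such as \eqref{eq:key},
gives the same $W$.

\begin{proposition} \label{pr:ell}
The assignment $\cF \mapsto (W,\cO_W(0,1),\cF|_W,\cO_W(1,0))$
is an isomorphism, matching the tori $T$,
from the open substack of $\Mh{sh}{i}$ where $W$ is smooth
to the stack of quadruples of degrees $(2,2-i,2)$ with $L_0 \not\simeq L_2$.
The balanced sheaves correspond to the points of $\Mh{ell}{i}$.
\end{proposition}

\begin{proof}
A \emph{framing} of a quadruple over $S$ is an identification
of the direct images of $L_0$ and $L_2$
with $V_0 \otimes \cO_S$ and $V_2 \otimes \cO_S$.
Framings form a $\Gamma$-torsor,
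so it suffices to compare framed quadruples with objects of $\Bim_i$.

Suppose that $W$ is smooth over $S$.
Its fibers $W_s$ are connected curves of genus one.
The $2 \times 2$ matrix $\varphi$ vanishes nowhere,
since a zero of $\varphi$ would be a singular point of some $W_s$.
So $\varphi$ is locally equivalent to
$\operatorname{diag}(1,\det\varphi)$,
and $\cF$ is a line bundle on $W$, of degree $2-i$.
Twisting $0 \to \cO(-2,-2) \to \cO \to \cO_{W_s} \to 0$ gives
\begin{align*}
 H^0(\cO_{W_s}(0,1)) = V_0, \qquad
 H^0(\cO_{W_s}(1,0)) = V_2, \qquad
 H^0(\cO_{W_s}(1,-1)) = 0.
\end{align*}
Thus we obtain a framed quadruple with $L_0 \not\simeq L_2$ on every fiber.

Conversely, for such a framed quadruple,
$L_2$ and $L_0$ define two flat double covers $E \to \X \times S$,
and hence a morphism $\iota \colon E \to Y \times S$.
If $\iota$ contracted a subscheme $Z$ of length 2 in a fiber $E_s$,
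then $L_0|_{E_s} \simeq \cO(Z) \simeq L_2|_{E_s}$.
So $\iota$ is a closed immersion,
and $\cF \coloneqq \iota_* L_1$ is an object of $\Bim_i(S)$
with $W = \iota(E)$.
The two constructions are functorial, $\Gamma$-equivariant,
and inverse to each other.
They match the scalars of $V_0$, $\cF$, $V_2$
with those of $L_0$, $L_1$, $L_2$.

Finally, $\cF(0,-1)$ and $\cF(-1,0)$ are the line bundles
$L_1 \otimes L_0^{-1}$ and $L_1 \otimes L_2^{-1}$ of degree $-i \le 0$.
Such a line bundle has a non-zero section if and only if it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:precise}\,\eqref{it:stacks}]
After rigidification, Propositions \ref{pr:rel} and \ref{pr:ell} give
\begin{align}
 \M{ell}{i} \hookrightarrow \M{sh}{i}^\circ \simeq \M{rel}{i}^\circ,
\end{align}
where the first arrow is an open immersion with the stated image.
The stack $\M{ell}{i}$ is non-empty.
The stack $\M{rel}{i}$ is irreducible by construction,
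and $\M{sh}{i}$ is irreducible by Proposition \ref{pr:irreducible}.
Hence all these open substacks are dense and irreducible.
\end{proof}

\begin{remark} \label{rm:stabilizer}
The stabilizers can now be computed on quadruples.
If $i=1$, an automorphism of $E$ preserving $L_1 = \cO(o)$ fixes $o$.
For general $E$ it is $\pm 1$,
and $-1$ preserves only four line bundles of degree 2.
So the three rigidified stacks have trivial generic stabilizer.
If $i=0$, translations by 2-torsion points preserve all the $L_j$,
so every stabilizer of $\M{ell}{0}$ contains $(\bZ/2\bZ)^2$.
The generic stabilizers are therefore not trivial in this case,
contrary to a statement used in \cite[Section 6.3]{MOU}.
The proof above is unaffected, since it compares isomorphisms directly.
\end{remark}

\section{Derived equivalences} \label{sc:derived}

We use two general facts about the bounded derived category
of a $\bfk$-linear abelian category $\cC$ \cite{Bon,Kel}.
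If $\bigoplus_q \Ext^q(M,M')$ is finite-dimensional
for all $M, M' \in \cC$,
then an exceptional collection generates an admissible subcategory,
so it is full as soon as its right orthogonal is zero.
If $(X_1,\dots,X_4)$ is a full strong exceptional collection,
then $D^b \cC \simeq D^b \module \End(\bigoplus_j X_j)$.

\subsection{Noncommutative $\X$-bundles} \label{sc:bundle}

For a sheaf bimodule $\cE$ and a vector bundle $\cG$ on $\X$,
write $\cG \otimes \cE$ for the vector bundle
$p_{2*}(p_1^*\cG \otimes_{\cO_Y} \cE)$.
The noncommutative symmetric algebra $\bS(\cE)$ is a sheaf $\bZ$-algebra
generated by the iterated adjoints $\cE^{*n}$ of $\cE$ for $n \in \bZ$,
which are again sheaf bimodules.
The Noetherian abelian category $\cC \coloneqq \qgr \bS(\cE)$ comes with
exact functors $f_n^* \colon \coh \X \to \cC$,
given by tensoring with $e_n \bS(\cE)$ \cite{VdB12}.
We need only the following properties,
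in which $\cG$ and $\cH$ are vector bundles on $\X$.

\begin{itemize}
\item[(a)]
Every object of $\cC$ is a quotient of a finite sum
of objects $f_n^*\cG$ \cite[Proposition 2.19]{Nym05}.
\item[(b)]
There are exact sequences
$0 \to f_{n+2}^*\cG \to f_{n+1}^*(\cG \otimes \cE^{*n}) \to f_n^*\cG \to 0$
(\cite{VdB12}, \cite[Theorem 1.4]{Nym05}).
\item[(c)]
The functor $f_n^*$ induces isomorphisms
$\Ext^q(\cG,\cH) \simeq \Ext^q(f_n^*\cG,f_n^*\cH)$, and
\begin{align*}
 \Ext^q(f_0^*\cG,f_1^*\cH) = 0, \qquad
 \Ext^q(f_1^*\cG,f_0^*\cH) \simeq \Ext^q(\cG,\cH \otimes \cE)
\end{align*}
for all $q$, naturally in $\cG$ and $\cH$ \cite[Lemmas 4.2 and 4.4]{Mor}.
\item[(d)]
The space $\bigoplus_q \Ext^q(M,M')$ is finite-dimensional
for all $M, M' \in \cC$ (\cite{Nym04}, \cite[Theorem 1.3]{CN}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:precise}\,\eqref{it:bundle}]
Let $I \in U_i$ and $\cE = \cF_I(1,-1)$, and set
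\begin{align} \label{eq:collection}
 (X_1,X_2,X_3,X_4) \coloneqq
 (f_1^*\cO(-2),\ f_1^*\cO(-1),\ f_0^*\cO(-1),\ f_0^*\cO).
\end{align}
By (c), this is an exceptional collection
with $\RHom(X_1,X_2) = V_0$ and $\RHom(X_3,X_4) = V_2$.
For $a,b \in \{0,1\}$, (c) and the projection formula give
\begin{align*}
 \Ext^q(X_{2-b},X_{3+a}) \simeq H^q(\cE(a-1,b+1)) = H^q(\cF_I(a,b)).
\end{align*}
By naturality, composition with $V_0$ and $V_2$
is multiplication of sections.
So \eqref{eq:quotient} shows that the collection is strong,
with endomorphism algebra $\Lambda(\cF_I) \simeq \bfk Q^i/I$.

Let $\cD \subset D^b\cC$ be the triangulated subcategory which it generates.
Two consecutive line bundles generate $D^b \coh \X$,
so $\cD$ contains all $f_0^*\cG$ and $f_1^*\cG$.
By (b) and induction in both directions, it contains all $f_n^*\cG$.
Let $M \in D^b\cC$ be non-zero,
and $H^q(M)$ be its lowest non-zero cohomology.
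By (a), there are $n$ and $\cG$ with
$\Hom(f_n^*\cG,M[q]) = \Hom(f_n^*\cG,H^q(M)) \ne 0$.
Hence $\cD^\perp = 0$, and the collection is full by (d).
\end{proof}

This computation also shows that our birational maps are those of \cite{MOU}.
There, a quadruple is sent to
$\cE = \iota_*(L_0^{-1} \otimes L_1 \otimes L_2) = (\iota_*L_1)(1,-1)$,
and $\cE$ is sent to the relations
of the endomorphism algebra of \eqref{eq:collection}.

\subsection{Noncommutative quadrics}

Let $(E,L_0,L_1,L_2)$ be a point of $\M{ell}{0}$.
Any two of the $L_j$ embed $E$ in $\X \times \X$,
so the quadruple is admissible in the sense of \cite{VdB11}.
Define $L_j$ for all $j \in \bZ$ by
$L_j \otimes L_{j+3} \simeq L_{j+1} \otimes L_{j+2}$.
The $\bZ$-algebra $A = A(E,L_0,L_1,L_2)$
is generated by the spaces $A_{j,j+1} = H^0(L_j)$,
and its relations are the kernels of
\begin{align} \label{eq:cubic}
 H^0(L_j) \otimes H^0(L_{j+1}) \otimes H^0(L_{j+2})
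 \to H^0(L_j \otimes L_{j+1} \otimes L_{j+2}).
\end{align}
Van den Bergh \cite{VdB11} proves that $A$ is Noetherian
and cubic AS-regular.
In particular, the simple quotient $S_j$ of $P_j \coloneqq e_j A$
has a minimal resolution
\begin{align} \label{eq:simple}
 0 \to P_{j+4} \to P_{j+3}^{\oplus 2} \to P_{j+1}^{\oplus 2}
 \to P_j \to S_j \to 0,
\end{align}
and $\Ext^q(S_m,P_j) = 0$ unless $(q,m) = (3,j-4)$.
Let $\pi$ be the quotient functor to $\qgr A$.

\begin{proof}[Proof of Theorem \ref{th:precise}\,\eqref{it:quadric}]
We first recall the standard argument showing that
$(\pi P_4,\pi P_3,\pi P_2,\pi P_1)$
is a full strong exceptional collection (cf.\ \cite{AZ,BR}).
Let $1 \le j,l \le 4$.
The composition factors $S_m$ of $P_l/(P_l)_{\ge n}$
have $m \ge l > j-4$, so
\begin{align*}
 \Ext^q(\pi P_l,\pi P_j)
 = \varinjlim_n \Ext^q((P_l)_{\ge n},P_j)
 = \Ext^q(P_l,P_j).
\end{align*}
This is $A_{jl}$ for $q=0$, and zero otherwise.
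Since $A$ is connected and Noetherian
and the $S_j$ have projective dimension 3,
every finitely generated module has a finite resolution
by finite sums of the $P_j$.
By \eqref{eq:simple} and $\pi S_j = 0$,
any four consecutive $\pi P_j$ generate all the others.
So the collection is full.

Its endomorphism algebra is the quotient of $\bfk Q^0$ whose arrows
$1 \to 2$, $2 \to 3$, $3 \to 4$ are bases of
$H^0(L_3)$, $H^0(L_2)$, $H^0(L_1)$,
and whose relations are the kernel of the multiplication of three sections.
The algebra $\bfk Q^0/I \simeq \Lambda(\iota_*L_1)$
has the same description,
with $(L_0,L_1,L_2)$ in place of $(L_3,L_2,L_1)$.
It remains to find $\sigma \in \Aut E$
with $\sigma^*L_j \simeq L_{3-j}$ for $0 \le j \le 3$.

Choose an origin of $E$.
A line bundle of degree 2 is determined
by the sum in $E$ of the two points of any of its effective divisors.
Let $s_j$ be this sum for $L_j$, so that $s_0+s_3 = s_1+s_2$.
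Choose $c \in E$ with $2c = s_1+s_2$, and set $\sigma(x) \coloneqq c-x$.
The sum for $\sigma^*L_j$ is $2c-s_j = s_{3-j}$, as required.
Thus $D^b \qgr A \simeq D^b \module \bfk Q^0/I$.
The other equivalence in \eqref{eq:main} is part \eqref{it:bundle}.
\end{proof}

This completes the proof of Theorem \ref{th:precise},
and hence of Theorem \ref{th:main}.

\begin{thebibliography}{MOU19}

\bibitem[AZ94]{AZ}
M.~Artin and J.~J. Zhang,
\emph{Noncommutative projective schemes},
Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BaH14]{BaHu}
E.~Ballico and S.~Huh,
\emph{Stable sheaves on a smooth quadric surface
with linear Hilbert bipolynomials},
Sci. World J. (2014), Article ID 346126.

\bibitem[Bea00]{Bea}
A.~Beauville,
\emph{Determinantal hypersurfaces},
Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[Bei78]{Bei}
A.~A. Beilinson,
\emph{Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra},
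Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BR16]{BR}
P.~Belmans and T.~Raedschelders,
\emph{Derived categories of noncommutative quadrics and Hilbert squares},
arXiv:1605.02795.

\bibitem[BhH16]{BhHo}
M.~Bhargava and W.~Ho,
\emph{Coregular spaces and genus one curves},
Camb. J. Math. \textbf{4} (2016), 1--119, arXiv:1306.4424.

\bibitem[Bon90]{Bon}
A.~I. Bondal,
\emph{Representations of associative algebras and coherent sheaves},
Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[CN13]{CN}
D.~Chan and A.~Nyman,
\emph{Non-commutative Mori contractions and $\mathbb{P}^1$-bundles},
Adv. Math. \textbf{245} (2013), 327--381, arXiv:0904.1717.

\bibitem[Kel94]{Kel}
B.~Keller,
\emph{Deriving DG categories},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[Kin94]{King}
A.~D. King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

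\bibitem[Mai15]{Mai}
M.~Maican,
\emph{On two moduli spaces of sheaves supported on quadric surfaces},
arXiv:1501.02556.

\bibitem[Mor07]{Mor}
I.~Mori,
\emph{Intersection theory over quantum ruled surfaces},
J. Pure Appl. Algebra \textbf{211} (2007), 25--41.

\bibitem[MOU19]{MOU}
I.~Mori, S.~Okawa, and K.~Ueda,
\emph{Moduli of noncommutative Hirzebruch surfaces},
arXiv:1903.06457.

\bibitem[Nym04]{Nym04}
A.~Nyman,
\emph{Serre finiteness and Serre vanishing
for non-commutative $\mathbb{P}^1$-bundles},
J. Algebra \textbf{278} (2004), 32--42.

\bibitem[Nym05]{Nym05}
A.~Nyman,
\emph{Serre duality for non-commutative $\mathbb{P}^1$-bundles},
Trans. Amer. Math. Soc. \textbf{357} (2005), 1349--1416.

\bibitem[OU14]{OU14}
S.~Okawa and K.~Ueda,
\emph{Noncommutative quadric surfaces and noncommutative conifolds},
arXiv:1403.0713.

\bibitem[OU25]{OU25}
S.~Okawa and K.~Ueda,
\emph{Marked Artin--Schelter surfaces of del Pezzo types},
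arXiv:2508.04986.

\bibitem[Orl93]{Orl}
D.~O. Orlov,
\emph{Projective bundles, monoidal transformations,
and derived categories of coherent sheaves},
Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[Rai13]{Rai}
E.~M. Rains,
\emph{Generalized Hitchin systems on rational surfaces},
arXiv:1307.4033.

\bibitem[VdB11]{VdB11}
M.~Van den Bergh,
\emph{Noncommutative quadrics},
Int. Math. Res. Not. IMRN (2011), no.~17, 3983--4026, arXiv:0807.3753.

\bibitem[VdB12]{VdB12}
M.~Van den Bergh,
\emph{Non-commutative $\mathbb{P}^1$-bundles over commutative schemes},
Trans. Amer. Math. Soc. \textbf{364} (2012), 6279--6313.

\end{thebibliography}

\end{document}
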